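\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[A threshold theorem for nonlinear baths]{A Quantum Threshold Theorem for Nonlinear Oscillator Baths and Fault Analysis in Fock Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fault-tolerant quantum computation; Non-Gaussian noise; Fock scale; Chronological integrals; Anharmonic crystals}

\begin{abstract}
An accuracy threshold is proved for quantum computers coupled through unbounded operators to nonlinear oscillator baths with non-Gaussian correlations, a case left open by Ng and Preskill. Two classes of baths are treated, both without perturbation theory in the nonlinearity. The first consists of Hamiltonian fields with summable free covariance and analytic subquadratic self-interactions of any strength. The second consists of $\phi^4$ and Bose--Hubbard lattices with any anharmonicity, hopping and temperature, and any positive damping. The noise strength is at most proportional to the coupling constant, uniformly in the size and duration of the computation. It is also shown that an arbitrarily weak quartic term can destroy this bound in the first class. The proofs estimate chronological integrals in a Fock scale whose weights are spent as the faults occur.
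\end{abstract}

\maketitle

\section{Introduction}

The theory of quantum fault tolerance developed in [1--3] shows that an arbitrarily long computation can be protected against noise which is weak and local. Its Hamiltonian versions [4--7] allow a bath with arbitrary dynamics, but they measure the noise by the operator norm of the coupling, and for oscillators this norm is infinite. Ng and Preskill [8] removed the restriction for harmonic baths in Gaussian states, with linear coupling and an integrable two-point function. They suggested that their analysis should extend to weak self-interactions. Preskill [7, Section 1] later posed the extension to a nonlinear oscillator bath with non-Gaussian correlations as an open problem. Wick's theorem is not available for such a bath. Moreover the computer drives it for an unlimited time, and could push it into a state much more harmful than the initial one, as was feared in [9].

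In this paper the problem is solved for two classes of baths. The first is obtained from a free field with summable covariance by adding analytic self-interactions whose force grows at most linearly (Theorem 2). Only the slope of the force at infinity is restricted, so Josephson and sine-Gordon interactions of any strength are included. The growth condition cannot be dropped: an arbitrarily weak quartic term can trap quanta for ever, and then the conclusion of [8] fails (Theorem 3). The second class shows that damping removes this obstruction. It consists of $\phi^4$ crystals and Bose--Hubbard lattices in any dimension, in which every oscillator radiates at a positive, arbitrarily small rate (Theorem 5 and Corollary 3). In both classes the qubits may couple linearly or quadratically to the bath. The constants are not optimized, and no positive result is claimed for quartic crystals without damping.

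The method comes from Belavkin's nonadapted stochastic analysis [10]. There an integral over finite chains of space-time points is estimated as a map from a finer to a coarser space of a Fock scale. Unbounded fields act through point derivatives, and these are paid for by a loss of the scale parameter. We let the parameter depend on position and time, and concentrate it near a prescribed set of faults. Its total loss is then proportional to the number of faults and independent of the volume of the computation. For the quartic oscillator we replace the number operator by the square root of the energy, and compute the dissipation of the weight by the functional It\^o formula of [10].

Other studies of error correction in bosonic environments use scaling arguments [11] or solvable harmonic models [12]; see [13,14] for recent accounts of the subject. We know of no earlier threshold theorem for unbounded couplings to an anharmonic bath. Several of our tools have a history of their own. The expansion by earliest insertions is from [4,6], and hierarchies of pull-through formulas go back to constructive field theory [15]. Maassen [16] controlled small bounded anharmonicities uniformly in time by a convergent expansion. Spatially weighted energies and particle numbers are used in [17,18], Lyapunov operators for unbounded quantum Markov dynamics in [19--21], and self-trapping is well known in nonlinear lattices [22]. A threshold theorem requires more than a moment bound at one time. It requires a bound $A^r$ on products of $r$ unbounded operators at $r$ different locations, with no factorial and no dependence on the circuit.

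\section{Fault operators and chronological integrals}

Let $\mathcal H$ be the finite-dimensional space of all the qubits of a circuit. As in [7,8], ancillas are present from the start, measurements are deferred to the end, and a qubit feels the bath only while it takes part in a \emph{location}, that is, a gate, a preparation, a measurement or a storage step.

The bath has a finite set of \emph{channels} $c$. Let $X$ be the space of points $x=(t,c)$, $0\le t\le T$, with $t(x)=t$ and with the product $\dd x$ of Lebesgue and counting measure. A location $\ell$ occupies a set $X_\ell\subseteq X$, the product of a half-open interval of unit length and a set of at most $v$ channels. The sets $X_\ell$ are disjoint. In the interaction picture of the ideal circuit the coupling at time $t$ is
\begin{equation}\label{coupling}
g\sum_{t(x)=t}S(x)\otimes F(x),\qquad S(x)=S(x)^*,\quad \|S(x)\|\le1 .
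\end{equation}
Here $g>0$ and $F(x)$ is a bath observable. For $x\in X_\ell$ the operator $S(x)$ is the ideal Heisenberg evolution of an operator on the qubits of $\ell$, and $S(x)=0$ outside the locations. All functions of $x$ are assumed measurable. The initial state $\Psi_0$ is a unit vector, a mixed bath state being purified.

For a set $J$ of locations let $\Psi^J$ be the final vector when $S$ is replaced by zero in the locations of $J$. The sum of all fault paths which are faulty at every location of a set $I$ is
\begin{equation}\label{fault}
\Psi(I)=\sum_{J\subseteq I}(-1)^{|J|}\Psi^J .
\end{equation}
The noise is called \emph{local with strength} $\varepsilon$ if
\begin{equation}\label{local}
\|\Psi(I)\|\le\varepsilon^{|I|}\qquad\text{for all }I .
\end{equation}
We use the threshold theorem of [5] in the form given in [8, Section II B and Appendix A]. \emph{There is $\varepsilon_0>0$ with the following property. If \eqref{local} holds with a fixed $\varepsilon<\varepsilon_0$, then concatenated coding simulates every ideal circuit of size $L$ with error at most $\delta$, using $L\,\mathrm{polylog}(L/\delta)$ noisy locations.} No other property of the bath enters this statement.

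Let $|I|=r\ge1$. A \emph{transversal} of $I$ is a chain $\varkappa=(x_1,\dots,x_r)$ with one point in each $X_\ell$, $\ell\in I$. Apart from a null set, its times $t_j=t(x_j)$ can be ordered as $0<t_1<\dots<t_r<T$. We associate with $\varkappa$ a vector $\Psi_t=\Psi_t^\varkappa$ as follows. It starts from $\Psi_0$. It evolves with the coupling in each $\ell\in I$ switched off until the time of the point chosen in $X_\ell$. At time $t_j$ it jumps to
\[
\Psi_{t_j}=(S(x_j)\otimes F(x_j))\Psi_{t_j-} .
\]

\begin{theorem}
Let the $F(x)$ be uniformly bounded. Suppose that for every transversal there are norms $\|\cdot\|_t$ and $\|\cdot\|_{t_j-}$, with $\|\cdot\|_T$ the Hilbert norm, such that
\begin{enumerate}
\item[(a)] $\|\Psi_0\|_0\le e^{Ar}$;
\item[(b)] on the $r+1$ intervals between the jumps, $\|\Psi_t\|_t$ grows by factors whose product is at most $e^{Ar}$;
\item[(c)] $\|\Psi_{t_j}\|_{t_j}\le A\|\Psi_{t_j-}\|_{t_j-}$ for $j=1,\dots,r$.
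\end{enumerate}
Then the noise is local with strength $vAe^{2A}g$.
\end{theorem}

\begin{proof}
Expand each $\Psi^J$ in its convergent Dyson series in the coupling \eqref{coupling}. This is an integral over the finite chains in $X$ which avoid the locations of $J$. The alternating sum \eqref{fault} retains exactly the chains which meet every $X_\ell$, $\ell\in I$. Fix the earliest point of the chain in each of these sets, and sum over the remaining points. This gives
\[
\Psi(I)=(-\ii g)^r\int_{\prod_{\ell\in I}X_\ell}\Psi_T^\varkappa\,\dd\varkappa .
\]
The domain has measure at most $v^r$, and $\|\Psi_T^\varkappa\|\le A^re^{2Ar}$ by (a)--(c).
\end{proof}

\begin{corollary}
Suppose that all the vectors $\Psi^J$ of a model are weak limits of those of a sequence of bounded models, which satisfy (a)--(c) with a constant $A$ independent of the approximation and of the circuit. Then the noise is local with strength $vAe^{2A}g$, and there is a positive threshold in $g$.
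\end{corollary}

Indeed, the sum \eqref{fault} is finite and the norm is weakly lower semicontinuous. The vectors obtainable from the ideal circuit by faults in a given set of locations, with arbitrary bath vectors, span a closed subspace. Hence the fault paths keep their meaning in the limit.

Below, $A$ denotes constants which may change from line to line. They depend only on the parameters named in the theorem being proved, and never on the circuit, on $T$, on $r$ or on the size of the bath.

\section{Self-interacting fields and a Fock scale estimate}

Let $\mathcal F$ be the Fock space over a separable Hilbert space $\mathcal K$. Given vectors $\eta_x\in\mathcal K$, $x\in X$, put
\[
a(x)=a(\eta_x),\qquad \phi(x)=a(x)+a(x)^*,\qquad C(x,y)=\langle\eta_x,\eta_y\rangle=[a(x),\phi(y)] .
\]
Every free bath in a centred Gaussian state, in particular a thermal one, has such a representation with the vacuum as its state vector. Divide $X$ into the cells $\Delta=[i,i+1)\times\{c\}$, $i=0,1,\dots$, and assume that
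\begin{equation}\label{sum}
\sum_\Delta\ \sup_{x\in\Delta}|C(x,y)|\le\kappa\qquad\text{for all }y\in X .
\end{equation}
This is the integrability condition of [8], with the integral over each cell replaced by a supremum. It implies $C(y,y)\le\kappa$. It also implies that the integral operator $\mathcal C$ with kernel $|C(x,y)|$ has norm at most $\kappa$ on $L^1$ and on the bounded functions.

In the interaction picture of the free bath and the ideal circuit we take the Hamiltonian
\begin{equation}\label{ham}
H(t)=\sum_{t(y)=t}\bigl[V_y(\phi(y))+gS(y)\otimes F_y(\phi(y))\bigr].
\end{equation}
The functions $V_y,F_y$ are real on $\mathbb R$ and holomorphic in a strip $|\mathrm{Im}\,z|<2R$, where they satisfy
\begin{equation}\label{growth}
|V_y'(z)|\le b+\lambda|z|,\quad V_y(0)=0,\qquad |F_y'(z)|\le1+|z|,\quad |F_y(0)|\le1 .
\end{equation}
A channel need not be attached to a qubit, and its field may be a linear combination of other fields. By a solution of $\ii\dot\Psi_t=H(t)\Psi_t$ we mean an absolutely continuous one with $\sup_y\|\phi(y)^4\Psi_{t(y)}\|<\infty$.

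For a tuple $\vartheta=(y_1,\dots,y_n)$ let $a(\vartheta)=a(y_1)\cdots a(y_n)$ be the multiple point derivative. For a finite positive measure $\mu$ on $X$ define
\begin{equation}\label{norm}
\|\Psi\|_\mu=\int\|a(\vartheta)\Psi\|\,\mu(\dd\vartheta)
=\sum_{n\ge0}\frac1{n!}\int_{X^n}\|a(y_1)\cdots a(y_n)\Psi\|\,\mu(\dd y_1)\cdots\mu(\dd y_n).
\end{equation}
This is an $L^1$ version of the scale of [10]. The binomial theorem gives the sum-integral identity
\begin{equation}\label{si}
\int\sum_{\sigma\subseteq\vartheta}f(\sigma,\vartheta\setminus\sigma)\,\mu(\dd\vartheta)=\iint f(\sigma,\vartheta)\,\mu(\dd\sigma)\mu(\dd\vartheta)
\end{equation}
for $f\ge0$ symmetric in each tuple, where $\sigma$ runs over the subtuples of $\vartheta$. It also gives
\begin{equation}\label{atom}
\|\Psi\|_{\mu+\varrho\delta_y}=\sum_{i\ge0}\frac{\varrho^i}{i!}\|a(y)^i\Psi\|_\mu .
\end{equation}
We assume that $\Psi_0$ lies in the domain of every power of the number operator, and that
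\begin{equation}\label{init}
\|a(\vartheta)\Psi_0\|\le\alpha^{|\vartheta|}\qquad\text{for all }\vartheta .
\end{equation}
This holds for the vacuum, and for every coherent state in which the eigenvalues of the $a(x)$ are bounded by $\alpha$.

\begin{theorem}
Assume \eqref{sum}, \eqref{growth}, \eqref{init} and $2\lambda\kappa<1$. There is a constant $A$, depending only on $v,\kappa,R,b,\lambda,\alpha$, such that for $g\le1/A$ and every circuit the Schr\"odinger equation with Hamiltonian \eqref{ham} has a unique solution, and the noise is local with strength $Ag$.
\end{theorem}

\begin{proof}
\emph{Bounded approximations.} Fix $\lambda_1>\lambda$ and $\lambda_2$ with $2\lambda_1<\lambda_2<1/\kappa$. Let $\tau_N(z)=N\sin(z/N)$. On the strip $|\mathrm{Im}\,z|\le R$ this function is bounded, and $|\tau_N'|\le c_N=\cosh(R/N)$. Hence $|\tau_N(z)|\le c_N|z|$ and $|\mathrm{Im}\,\tau_N(z)|\le c_NR$ there. For large $N$ put
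\[
\tilde F_y=F_y\circ\tau_N,\qquad P_y=V_y\circ\tau_N+gS(y)\tilde F_y ,
\]
where $S$ may be switched off on any set. If $g$ is small and $N$ is large, then on this strip
\[
\|P_y'(z)\|\le2(b+1)+\lambda_1|z|,\qquad |\tilde F_y(z)|\le2(1+|z|)^2 .
\]
Apply Cauchy's inequalities on discs of radius $R$ with real centres. The commutation relations give
\[
\|\phi(y)\Phi\|\le2\|a(y)\Phi\|+\sqrt\kappa\,\|\Phi\|,\qquad
\|\phi(y)^2\Phi\|\le A\sum_{i=0}^2\|a(y)^i\Phi\| .
\]
With $\beta=2(b+1)+\lambda_1(R+\sqrt\kappa)$ we obtain
\begin{align}
\|P_y^{(m)}(\phi(y))\Phi\|&\le m!\,R^{1-m}\bigl(\beta\|\Phi\|+2\lambda_1\|a(y)\Phi\|\bigr),&& m\ge1,\label{cauchyP}\\
\|\tilde F_y^{(m)}(\phi(y))\Phi\|&\le A\,m!\,R^{-m}\sum_{i=0}^2\|a(y)^i\Phi\|,&& m\ge0 .\label{cauchyF}
\end{align}

If $P$ is bounded together with all its derivatives, then
\begin{equation}\label{leib}
a(\vartheta)P(\phi(y))=\sum_{\sigma\subseteq\vartheta}C(\sigma,y)P^{(|\sigma|)}(\phi(y))\,a(\vartheta\setminus\sigma),
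\qquad C(\sigma,y)=\prod_{x\in\sigma}C(x,y).
\end{equation}
The same Leibniz rule for arbitrary annihilation operators shows that $P(\phi(y))$ is bounded on the domain of each power of the number operator. So the approximate evolution and its jumps preserve these domains.

Let $\Psi_t$ be the vector associated with a transversal in the approximate model. Apply \eqref{leib} to its equation of motion. The terms with $\sigma=\emptyset$ form a self-adjoint generator and do not change the norm of $a(\vartheta)\Psi_t$. Between the jumps we therefore have
\begin{equation}\label{hier}
\frac{\dd}{\dd t}\|a(\vartheta)\Psi_t\|\le\sum_{t(y)=t}\ \sum_{\emptyset\ne\sigma\subseteq\vartheta}|C(\sigma,y)|\,
\|P_y^{(|\sigma|)}(\phi(y))\,a(\vartheta\setminus\sigma)\Psi_t\| .
\end{equation}

\emph{Choice of the scale.} Put $u_0(y)=\sum_j|C(x_j,y)|$. A cell meets at most two locations, so $u_0\le2\kappa$. Also $\int u_0\le\kappa r$. For $0<\varrho\le1$ let
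\[
u=\varrho\sum_{i\ge0}(\lambda_2\mathcal C)^iu_0,\qquad
\mu=\varrho\sum_{j=1}^r\delta_{x_j}+\lambda_2u(x)\,\dd x .
\]
Then
\begin{equation}\label{pot}
\int|C(x,y)|\,\mu(\dd x)=u(y)\le\frac{2\kappa\varrho}{1-\lambda_2\kappa},\qquad
\int u\le Ar,\qquad \mu(X)\le Ar .
\end{equation}
Fix $\varrho$, independently of the transversal, so small that
\begin{equation}\label{small}
1-u/R\ge\max\{1/2,\ 2\lambda_1/\lambda_2\}.
\end{equation}
Let $\|\cdot\|_t$ and $\|\cdot\|_{t-}$ be the norms \eqref{norm} for the restrictions of $\mu$ to $\{t(x)>t\}$ and $\{t(x)\ge t\}$. Then $\|\cdot\|_T$ is the Hilbert norm. By \eqref{init}, $\|\Psi_0\|_0\le e^{\alpha\mu(X)}$, which is condition (a).

We shall need to know that $\|\Psi_t\|_\mu$ and $\|a(y)\Psi_t\|_\mu$ are bounded in $t$ and $y$ when $N$ is fixed. Let $\nu=\mu+(R/4\kappa)\delta_y$, so that $\int|C(x,\cdot)|\,\nu(\dd x)\le3R/4$. On $\mathbb R$ the $m$-th derivatives of $P$ and $\tilde F$ are bounded by $A_Nm!R^{-m}$. Integrate \eqref{hier} against $\nu$ over the tuples of length at most $n$, and treat the jumps in the same way using \eqref{leib}. By \eqref{si} and Gronwall's inequality, the resulting partial sums of $\|\Psi_t\|_\nu$ are bounded uniformly in $n,t,y$. The claim follows from \eqref{atom}.

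\emph{Evolution between the jumps.} Let $s<t$ lie in one interval between jumps. Take a tuple $\vartheta$ whose earliest time $\tau$ exceeds $s$, and integrate \eqref{hier} from $s$ to $\min(t,\tau)$. Then integrate over $\vartheta$ against $\mu$. On the left, the tuples with $\tau>t$ give $\|\Psi_t\|_t$, and in the others we single out the earliest point $y$. On the right we use \eqref{si}, \eqref{cauchyP} and \eqref{pot}, and sum the geometric series in $m=|\sigma|$. The result is
\begin{multline*}
\|\Psi_t\|_t+\int_{s<t(y)<t}\lambda_2u(y)\,\|a(y)\Psi_{t(y)}\|_{t(y)}\,\dd y\\
\le\|\Psi_s\|_s+\int_{s<t(y)<t}\frac{u(y)}{1-u(y)/R}
\Bigl(\beta\|\Psi_{t(y)}\|_{t(y)}+2\lambda_1\|a(y)\Psi_{t(y)}\|_{t(y)}\Bigr)\dd y .
\end{multline*}
The same inequality holds with $t=t_j-$ at the right end of the interval. By \eqref{small}, the term containing $a(y)$ on the right is at most the one on the left, which is finite. After cancelling them, Gronwall's inequality bounds the product of all the growth factors by $\exp(2\beta\int u)\le e^{Ar}$. This is (b).

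\emph{The jumps.} The norm $\|\cdot\|_{t_j-}$ has the additional atom $\varrho\delta_{x_j}$. By \eqref{leib}, \eqref{si}, \eqref{cauchyF} and \eqref{atom},
\[
\|\Psi_{t_j}\|_{t_j}\le\frac{A}{1-u(x_j)/R}\sum_{i=0}^2\|a(x_j)^i\Psi_{t_j-}\|_{t_j}
\le4A\varrho^{-2}\|\Psi_{t_j-}\|_{t_j-} .
\]
This is (c).

\emph{The limit $N\to\infty$.} Let $\Psi_t^{(N)}$ be the approximate solution without jumps, with $S$ switched off on any fixed set. Use the scale built on a single arbitrary point $y$. The proofs of (a) and (b), together with \eqref{atom}, give $\|a(y)^i\Psi^{(N)}_{t(y)}\|\le A\,i!\,\varrho^{-i}$. Hence $\|\phi(y)^4\Psi^{(N)}_{t(y)}\|\le A$ for all $y$ and all large $N$.

For real $z$ we have $|\tau_N(z)-z|\le|z|^3/6N^2$. So the approximation changes each term of \eqref{ham}, as a function of $z$, by at most $AN^{-2}(1+z^4)$. Duhamel's formula gives
\[
\|\Psi_t^{(N)}-\Psi_t^{(N')}\|\le A|X|\,(N^{-2}+N'^{-2}),
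\]
where $|X|$ is the measure of $X$. The limit inherits the moment bound, and it solves the equation because $V_y$ and $F_y$ grow at most quadratically. The same Duhamel estimate shows that every solution is the limit of the $\Psi^{(N)}_t$. Corollary 1 completes the proof.
\end{proof}

\begin{corollary}
Place independent Ohmic fields with exponential cutoff, at any temperature, at the vertices of a graph of bounded degree. Let the fields and their differences along the edges carry the self-interactions $E\cos\phi$ or $E(1+\phi^2)^{p/2}$, with $p<2$ and any real $E$. Then qubits at the vertices, coupled linearly or quadratically to their fields, have a positive threshold. It does not depend on how long the interacting bath has evolved before the computation.
\end{corollary}

Indeed, two integrations by parts in the frequency show that the Ohmic covariance is $O((1+|t|)^{-2})$, which gives \eqref{sum}. Additive constants in $V$ are immaterial. With $R=1/4$, both interactions satisfy \eqref{growth} for any $\lambda>0$ and a suitable $b$. Finally, the first location may begin at any time. The choice $E=0$ gives a threshold for quadratic coupling to a free bath, where the noise is already non-Gaussian.

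\section{Quartic interactions and trapped quanta}

Let us show that Theorem 2 does not extend to quartic $V$, however small. Take $\mathcal K=L^2([1,2])$, let $\omega$ be multiplication by the variable, and let $\eta$ be a smooth unit vector supported inside the interval. Put $n=a(\eta)^*a(\eta)$, and consider the bath Hamiltonian and coupling
\begin{equation}\label{kerr}
H_B=\dd\Gamma(\omega)+\zeta\,n(n-1)\ge0,\qquad g\,\sigma_3\otimes n ,
\end{equation}
with $\zeta>0$. The bath starts in the coherent state of amplitude $\eta$.

This model has the form \eqref{ham}. Take three channels with $\eta_{(t,c)}=e^{\ii\pi c/3}e^{\ii t\omega}\eta$, $c=0,1,2$. At $t=0$ normal ordering gives
\[
\sum_c(\phi_c^4-6\phi_c^2+3)=18\,n(n-1),\qquad \sum_c(\phi_c^2-1)=6n .
\]
Thus, up to a constant, $V(z)=\zeta(z^4-6z^2)/18$, and $F(z)=(z^2-1)/6$. The covariance decreases faster than any power. All hypotheses of Theorem 2 hold except the bound on $V'$.

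\begin{theorem}
For every $\zeta>0$ and every $0<g\le1$, there is no $\varepsilon<3/2$ such that the model \eqref{kerr} satisfies \eqref{local} for all circuits.
\end{theorem}

\begin{proof}
All operators below preserve the sector of $M$ quanta, and we restrict them to it. Let $n_\perp=M-n$ be the number of quanta orthogonal to $\eta$. Put $\bar\omega=\langle\eta,\omega\eta\rangle$, $E_M=M\bar\omega+\zeta M(M-1)$ and $Q=\dd\Gamma(\omega-\bar\omega)$. Then
\begin{equation}\label{sector}
H_B-E_M=Q-\zeta(M+n-1)n_\perp .
\end{equation}
With respect to $\mathbb C\eta\oplus\eta^\perp$, the first diagonal block of $\omega-\bar\omega$ vanishes and the other blocks have norm at most one. Therefore
\[
\|Q\Phi\|\le\|n_\perp\Phi\|+2\sqrt M\,\|(n_\perp+1)^{1/2}\Phi\|\le3\sqrt M\,\|(n_\perp+1)\Phi\| ,
\]
and $Q\le3\sqrt M(n_\perp+1)$ by operator monotonicity of the square root.

The form \eqref{sector} vanishes on $\eta^{\otimes M}$. On the orthogonal complement $n_\perp\ge1$, so the form is at most $-1$ there when $M$ is large. Hence the top of the spectrum of $H_B$ is a simple eigenvalue $E\ge E_M$. Its unit eigenvector $\chi$ satisfies $Q\chi=(E-E_M+\zeta(M+n-1)n_\perp)\chi$, whence
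\[
\zeta(M-1)\|n_\perp\chi\|\le3\sqrt M\,(\|n_\perp\chi\|+1).
\]
Thus $\|n_\perp\chi\|\to0$ as $M\to\infty$. In particular, for large $M$ the vector $\chi$ is not orthogonal to $\eta^{\otimes M}$, and so not to the initial coherent state $\Phi_0$.

Put $D=e^{-\ii(H_B+gn)}-e^{-\ii H_B}$. Since $n=M-n_\perp$, Duhamel's formula gives
\[
|\langle\chi,D\chi\rangle|\ge|e^{-\ii gM}-1|-g\|n_\perp\chi\| .
\]
For infinitely many $M$ the number $gM$ is within $1/2$ of an odd multiple of $\pi$. Fix such an $M$ so large that $|\langle\chi,D\chi\rangle|\ge3/2$ and $\langle\chi,\Phi_0\rangle\ne0$.

Now expose $r$ idle qubits with $\sigma_3=1$ to the bath, one after another, each for unit time, after pauses $s_1,\dots,s_r$. If $I$ consists of these $r$ locations, then
\[
\|\Psi(I)\|\ge|\langle\chi,De^{-\ii s_r(H_B-E)}\cdots De^{-\ii s_1(H_B-E)}\Phi_0\rangle| .
\]
Average the scalar product over each $s_j$ in a growing interval. The average of each exponential tends to the projection on $\chi$, so the limit is $\langle\chi,D\chi\rangle^r\langle\chi,\Phi_0\rangle$. For every $r$ there are therefore pauses with $\|\Psi(I)\|\ge\frac12(3/2)^r|\langle\chi,\Phi_0\rangle|$.
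\end{proof}

The theorem refutes the local noise bound for this model, whose coupling is quadratic. It does not exclude protection by other means. The cause of the failure is that the nonlinearity moves the frequency of a highly excited oscillator out of the band into which it can radiate. We turn next to quartic oscillators which can radiate at all frequencies.

\section{An anharmonic scale and It\^o formula}

Let $q,p$ be canonical operators in $L^2(\mathbb R)$, and let $V\ge1$ be a real polynomial of degree four. Double wells are allowed. Put
\[
h=\tfrac12p^2+V(q),\qquad K=h^{1/2}\ge1 .
\]
The operator $K$ has an orthonormal basis of Schwartz eigenfunctions, with eigenvalues $k_i$. We identify operators with their matrices in this basis. Inequalities between them are inequalities of forms on finite linear combinations of the basis. For a matrix $Y$ write
\[
(Y_\theta)_{ij}=e^{\theta(k_i-k_j)}Y_{ij},\qquad \|Y\|_{s,s'}=\|K^{-s}YK^{-s'}\| .
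\]
These norms decrease in $s$ and $s'$, and $\|YZ\|_{s,s'}\le\|Y\|_{s,u}\|Z\|_{-u,s'}$.

Damping at a rate $\gamma>0$, with thermal occupation $\bar n\ge0$, is described by
\begin{equation}\label{damp}
\mathcal DY=\sum_L\bigl(L^*YL-\tfrac12L^*LY-\tfrac12YL^*L\bigr),
\end{equation}
where $L$ takes the two values $\sqrt{\gamma(1+\bar n)}\,a$ and $\sqrt{\gamma\bar n}\,a^*$, and $a=(q+\ii p)/\sqrt2$. The following theorem shows that $e^{\theta K}$ can take the place of the usual weight of the Fock scale.

\begin{theorem}
There are $\theta_0>0$ and $A$, depending only on $V,\gamma,\bar n$, such that for $0\le\theta\le\theta_0$ and $F\in\{q,p,q^2\}$
\begin{gather}
q^2\le AK,\qquad \|q_\theta-q\|\le A\theta,\label{one}\\
\|F_\theta\|_{0,1}\le A,\qquad \|F_\theta-F\|_{1/2,1/2}\le A\theta,\label{two}\\
e^{-\theta K}\mathcal D(e^{2\theta K})e^{-\theta K}\le\theta\bigl(A-\tfrac12\gamma K\bigr).\label{drift}
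\end{gather}
\end{theorem}

\begin{proof}
\emph{Two spaces of matrices.} Define
\[
(\mathcal RY)_{ij}=\frac{Y_{ij}}{k_i+k_j},\qquad\text{that is,}\qquad \mathcal RY=\int_0^\infty e^{-sK}Ye^{-sK}\dd s .
\]
This map preserves order, and $[K,Y]=\mathcal R[h,Y]$. In particular
\begin{equation}\label{comm}
[K,q]=-\ii\mathcal Rp,\qquad [K,p]=\ii\mathcal RV'(q).
\end{equation}
We have $\sqrt{k_ik_j}/(k_i+k_j)=1/(2\cosh(s/2))$ with $s=\log k_i-\log k_j$. This function of $s$ is the Fourier transform of a positive measure of mass $1/2$. Multiplying the entries by it is therefore an integral of conjugations by the unitaries $K^{\ii t}$. This proves the well-known arithmetic-geometric mean inequality
\begin{equation}\label{agm}
\|\mathcal RY\|_{s-1/2,s'-1/2}\le\tfrac12\|Y\|_{s,s'} .
\end{equation}

Let $\mathfrak A$ and $\mathfrak B$ be the Banach spaces of matrices whose norms are finite for the following pairs of indices:
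\[
\mathfrak A:\ (-\tfrac12,1),\ (0,\tfrac12),\ (\tfrac12,0),\ (1,-\tfrac12);\qquad
\mathfrak B:\ (0,1),\ (\tfrac12,\tfrac12),\ (1,0).
\]
Note that $1\in\mathfrak A$. By \eqref{agm}, $\mathcal R$ is bounded from $\mathfrak B$ into the norms $(-\frac12,\frac12)$, $(0,0)$ and $(\frac12,-\frac12)$, and hence into $\mathfrak A$. A product of three elements of $\mathfrak A$ is bounded in the norms $(\frac12,1)$ and $(1,\frac12)$. Its image under $\mathcal R$ is then bounded in $(0,\frac12)$ and $(\frac12,0)$, and hence in $\mathfrak B$. A product of two elements of $\mathfrak A$ lies in $\mathfrak B$, and a product of four is bounded in $(1,1)$.

From $p^2\le2h$, $q^4\le Ah$ and operator monotonicity we get $|p|\le\sqrt2K$ and $q^2\le AK$. So $p\in\mathfrak B$, and $qK^{-1/2}$ is bounded. By \eqref{comm}, $[K,q]$ is bounded. Then
\[
K^{1/2}qK^{-1}=K^{-1/2}q+K^{-1/2}[K,q]K^{-1}
\]
is bounded too. Taking adjoints, we conclude that $q\in\mathfrak A$.

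\emph{Analyticity.} For imaginary $\theta$ the map $Y\mapsto Y_\theta$ is multiplicative and preserves all our norms. By \eqref{comm} we have, entry by entry,
\begin{equation}\label{ode}
\frac{\dd}{\dd\theta}q_\theta=-\ii\mathcal Rp_\theta,\qquad
\frac{\dd}{\dd\theta}p_\theta=\ii\mathcal RV'(q_\theta).
\end{equation}
The right sides are bounded in $\mathfrak A\oplus\mathfrak B$. So $(q_\theta,p_\theta)$ is Lipschitz in this space and solves \eqref{ode} in it. By the preceding estimates the vector field in \eqref{ode} is a continuous polynomial on $\mathfrak A\oplus\mathfrak B$. Picard iteration therefore extends the solution holomorphically to a complex disc about zero. By analytic continuation its entries are still those of $q_\theta$ and $p_\theta$.

On a smaller closed disc this proves \eqref{two}. The first equation of \eqref{ode}, read in the norm $(0,0)$, gives \eqref{one}. We also learn that $[K,q]_\theta$ and $[K,p]_\theta$ are holomorphic in the norms $(0,\frac12)$ and $(\frac12,0)$.

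\emph{The It\^o formula.} For $f(k)=k$, $k^2$ or $e^{2\theta k}$ with small $\theta$, we have
\[
(\mathcal Df(K))_{ij}=\sum_L\sum_l\overline{L_{li}}L_{lj}\bigl(f(k_l)-\tfrac12f(k_i)-\tfrac12f(k_j)\bigr).
\]
The series converges absolutely, since $L_\theta\in\mathfrak B$ has square summable columns. Insert Newton's formula with divided differences,
\[
f(z)-\tfrac12f(x)-\tfrac12f(y)=f[x,y]\bigl(z-\tfrac12x-\tfrac12y\bigr)+f[x,z,y](z-x)(z-y).
\]
For $f(k)=k^2$ it yields
\begin{equation}\label{square}
\mathcal DK=\mathcal R(\mathcal Dh-\Gamma),\qquad \Gamma=\sum_L[L^*,K][K,L]\ge0 .
\end{equation}
For the exponential,
\[
f[x,y]=e^{\theta(x+y)}\int_{-\theta}^\theta e^{s(x-y)}\dd s,\qquad
f[x,z,y]=e^{\theta(x+y)}\iint_{-\theta<s<s'<\theta}e^{s(x-z)+s'(z-y)}\dd s\,\dd s',
\]
and we obtain
\begin{equation}\label{ito}
e^{-\theta K}\mathcal D(e^{2\theta K})e^{-\theta K}=\int_{-\theta}^\theta(\mathcal DK)_s\,\dd s
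+\sum_L\iint_{-\theta<s<s'<\theta}[L^*,K]_s[K,L]_{s'}\,\dd s\,\dd s' .
\end{equation}
This is the corner entry of the functional It\^o formula for triangular matrices in [10].

A direct calculation on Schwartz functions gives $\mathcal Dh=-\gamma h+W(q)$, where
\[
W(q)=\gamma V(q)-\tfrac12\gamma qV'(q)+\tfrac14\gamma(2\bar n+1)(V''(q)+1).
\]
The quartic coefficient of $W$ is negative, so $W\le A$. By \eqref{square},
\[
\mathcal DK=-\tfrac12\gamma K+Z,\qquad Z=\mathcal R(W(q)-\Gamma)\le A\,\mathcal R1\le A .
\]
Both $W(q)_s$ and $\Gamma_s$ are holomorphic in the norm $(1,1)$. So \eqref{agm} gives $\|Z_s-Z\|_{1/2,1/2}\le A|s|$. The integrand of the double integral in \eqref{ito} is bounded in $(\frac12,\frac12)$. Hence \eqref{ito} is at most $-\gamma\theta K+A\theta+A\theta^2K$, and \eqref{drift} follows for small $\theta_0$.
\end{proof}

\section{Damped crystals and quantum stochastic evolution}

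Let $\Lambda\subset\mathbb Z^d$ be finite, and place a copy of the oscillator of Section 5 at each $y\in\Lambda$. The bath Hamiltonian is that of the lattice $\phi^4$ model,
\begin{equation}\label{crystal}
H_B=\sum_yh_y+\sum_{|y-z|=1}J_{yz}\,q_yq_z,\qquad J_{yz}\in\mathbb R,\quad |J_{yz}|\le J_0 .
\end{equation}
Each channel is attached to a point of $\Lambda$, with at most $v$ channels at a point. The observable $F(x)$ in \eqref{coupling} is a linear combination of $q,p,q^2$ at that point, with coefficients in $[-1,1]$. Let $H(t)$ be the sum of \eqref{crystal} and \eqref{coupling}.

Every oscillator is coupled to its own radiation fields through the operators $L$ of \eqref{damp}, by the Hudson--Parthasarathy equation [23]. On the vacuum of these fields, in the Wiener representation of their Fock space, the equation reads
\begin{equation}\label{sse}
\dd\Psi_t=G(t)\Psi_t\,\dd t+\sum_{y,L}L_y\Psi_t\,\dd w_{y,L}(t),\qquad
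G(t)=-\ii H(t)-\tfrac12\sum_{y,L}L_y^*L_y .
\end{equation}
Here the $w_{y,L}$ are independent Wiener processes, and the Hilbert norm is $(\mathbb E\|\Psi\|^2)^{1/2}$. The noise seen by the qubits is neither Markovian nor Gaussian.

Let $\mathcal V$ be the domain of $\sum_yK_y$. By a solution we mean an adapted process, bounded in mean square in $\mathcal V$, which satisfies \eqref{sse} in the dual of $\mathcal V$. The It\^o formula for the squared norm in a Gelfand triple [24] shows that $\mathbb E\|\Psi_t\|^2$ is constant for such a process. Solutions are therefore unique.

We assume that for some $\alpha>0$
\begin{equation}\label{init2}
\Bigl\|\exp\Bigl(\sum_y\theta_yK_y\Bigr)\Psi_0\Bigr\|\le\exp\Bigl(\alpha\sum_y\theta_y\Bigr)
\qquad\text{whenever }0\le\theta_y\le1/\alpha .
\end{equation}
By Jensen's inequality this holds for a product of bath states $\rho_y$ with $\mathrm{tr}\,\rho_ye^{2K/\alpha}\le e^2$. In particular it holds, with a suitable $\alpha$, for the product of the Gibbs states of the $h_y$ at any temperature. As before, the coupled crystal may relax for an arbitrarily long time before the first location.

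\begin{theorem}
Let $V$, $J_0$, $\bar n$ and $\gamma>0$ be arbitrary, and assume \eqref{init2}. There is a constant $A$, depending only on these data and on $d,v,\alpha$, such that for $g\le1/A$ and every circuit the equation \eqref{sse} has a unique solution, and the noise is local with strength $Ag$. In particular there is a positive threshold, uniform in $\Lambda$.
\end{theorem}

\begin{proof}
Let $\Pi$ project every oscillator on its lowest $N$ levels. Replace $G$, $L_y$, $F(x)$ and $\Psi_0$ by $\Pi G\Pi$, $\Pi L_y\Pi$, $\Pi F(x)\Pi$ and $\Pi\Psi_0$. The resulting linear equation has bounded coefficients, and the proof of Theorem 1 applies to it.

Given a transversal, let $y_j$ be the lattice point of $x_j$, and put
\begin{equation}\label{weights}
\theta_y(t)=\varrho\sum_{j:\,t_j>t}e^{-\gamma(t_j-t)/8-|y-y_j|},\qquad
B_t=\exp\Bigl(\sum_y\theta_y(t)K_y\Bigr).
\end{equation}
Define $\|\Psi\|_t^2=\mathbb E\|B_t\Psi\|^2$, and use $B_{t_j-}$ for $\|\cdot\|_{t_j-}$. At most $2v$ of the $x_j$ belong to a given lattice point and unit time interval. Hence $\theta_y(t)\le A\varrho$, and we can fix $\varrho$, independently of the transversal, so that $\theta_y(t)\le\min(\theta_0,1/\alpha)$. Moreover
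\begin{equation}\label{mass}
\sum_y\theta_y(0)+\int_0^T\sum_y\theta_y(t)\,\dd t\le Ar,\qquad
\theta_y\le e\,\theta_z\quad\text{if }|y-z|=1 .
\end{equation}
Condition (a) now follows from \eqref{init2}.

Between the jumps $\dot\theta_y=\gamma\theta_y/8$. Put $\Phi=B_t\Psi_t$, a vector in the range of $\Pi$, and write $\langle Y\rangle=\mathbb E\langle\Phi,Y\Phi\rangle$. Since $\Pi$ is a contraction commuting with $B_t$, It\^o's formula gives
\[
\frac{\dd}{\dd t}\|\Psi_t\|_t^2\le\frac\gamma4\sum_y\theta_y\langle K_y\rangle
+\sum_y\bigl\langle e^{-\theta_yK_y}\mathcal D(e^{2\theta_yK_y})e^{-\theta_yK_y}\bigr\rangle
+2\,\mathrm{Im}\bigl\langle B_tH(t)B_t^{-1}-H(t)\bigr\rangle .
\]
By \eqref{drift}, the first two terms together are at most $\sum_y\theta_y\langle A-\gamma K_y/4\rangle$.

In the last term the $h_y$ drop out, because they commute with $B_t$. By \eqref{one}, a bond $yz$ contributes at most
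\[
A\bigl(\theta_y\langle K_z\rangle^{1/2}+\theta_z\langle K_y\rangle^{1/2}\bigr)\langle1\rangle^{1/2}.
\]
By the second part of \eqref{mass} and Young's inequality, all the bonds contribute at most $\sum_y\theta_y\langle A+\gamma K_y/8\rangle$. No smallness of $J_0$ is needed for this. By \eqref{two}, the coupling to the qubits contributes at most $Ag\sum_y\theta_y\langle K_y\rangle$, and we require $Ag\le\gamma/8$. The terms containing $K_y$ then have a nonpositive sum, and
\[
\frac{\dd}{\dd t}\|\Psi_t\|_t^2\le A\sum_y\theta_y(t)\,\|\Psi_t\|_t^2 .
\]
With \eqref{mass} this is (b).

At a jump all the $\theta_y$ decrease, and $\theta_{y_j}$ decreases by $\varrho$. By \eqref{two} and $K\le\varrho^{-1}e^{\varrho K}$,
\[
\|\Psi_{t_j}\|_{t_j}\le A\|K_{y_j}\Psi_{t_j-}\|_{t_j}\le A\varrho^{-1}\|\Psi_{t_j-}\|_{t_j-},
\]
which is (c).

It remains to remove $\Pi$. Consider the equation without jumps, with $S$ switched off on any fixed set, and use the weights \eqref{weights} of a single point at time $T$. They are bounded below on $\Lambda\times[0,T)$. Thus the truncated solutions are bounded in mean square in $\mathcal V$, uniformly in $N$ and $t$. Test the integral form of the equation against a vector with finitely many excited levels. For large $N$ the outer projections disappear, and every term is a bounded linear function of the process. So each weak limit point solves \eqref{sse}, and the final vectors converge weakly along the same subsequence to its final vector. By uniqueness the whole sequence converges weakly, and Corollary 1 applies.
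\end{proof}

\begin{corollary}
Theorem 5 also holds for the Bose--Hubbard bath
\[
H_B=\sum_yU(n_y)+\sum_{|y-z|=1}J_{yz}(a_y^*a_z+a_z^*a_y),\qquad n_y=a_y^*a_y ,
\]
where $U$ is any real polynomial and $K_y=n_y+1$ in \eqref{init2}. The observables $F(x)$ may also contain $n_y$. The threshold does not depend on $U$.
\end{corollary}

Indeed, $U(n_y)$ commutes with the weights. Now $a_\theta=e^{-\theta}a$ and $(a^*)_\theta=e^\theta a^*$, which gives \eqref{two} for $q,p,q^2$ and $n$. The left side of \eqref{drift} equals
\[
\gamma(1+\bar n)(e^{-2\theta}-1)\,n+\gamma\bar n\,(e^{2\theta}-1)(n+1),
\]
so \eqref{drift} holds for small $\theta$. A bond contributes at most $A|\theta_y-\theta_z|\langle K_y+K_z\rangle$. Replace $|y-y_j|$ in \eqref{weights} by $m|y-y_j|$, with $0<m\le1$. Then $|\theta_y-\theta_z|\le2m\min(\theta_y,\theta_z)$ for neighbours. Choose $m$ so small that the bonds contribute at most $\frac\gamma8\sum_y\theta_y\langle K_y\rangle$, and choose $\varrho$ afterwards. The rest of the proof is unchanged, with $\mathcal V$ the domain of a sufficiently high power of $\sum_yK_y$.

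In particular, the Kerr nonlinearity and the coupling of \eqref{kerr} give local noise once the oscillator can radiate at every frequency, although by Theorem 3 they do not when the band is finite.

\section{References}

\begin{enumerate}
\item Aharonov D., Ben-Or M., \textit{Fault-tolerant quantum computation with constant error rate}, SIAM J. Comput. \textbf{38} (2008), 1207--1282.

\item Kitaev A.Yu., \textit{Quantum computations: algorithms and error correction}, Russian Math. Surveys \textbf{52} (1997), 1191--1249.

\item Knill E., Laflamme R., Zurek W.H., \textit{Resilient quantum computation: error models and thresholds}, Proc. R. Soc. A \textbf{454} (1998), 365--384.

\item Terhal B.M., Burkard G., \textit{Fault-tolerant quantum computation for local non-Markovian noise}, Phys. Rev. A \textbf{71} (2005), 012336.

\item Aliferis P., Gottesman D., Preskill J., \textit{Quantum accuracy threshold for concatenated distance-3 codes}, Quantum Inf. Comput. \textbf{6} (2006), 97--165.

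\item Aharonov D., Kitaev A., Preskill J., \textit{Fault-tolerant quantum computation with long-range correlated noise}, Phys. Rev. Lett. \textbf{96} (2006), 050504.

\item Preskill J., \textit{Sufficient condition on noise correlations for scalable quantum computing}, Quantum Inf. Comput. \textbf{13} (2013), 181--194; arXiv:1207.6131.

\item Ng H.K., Preskill J., \textit{Fault-tolerant quantum computation versus Gaussian noise}, Phys. Rev. A \textbf{79} (2009), 032318; arXiv:0810.4953.

\item Alicki R., Horodecki M., Horodecki P., Horodecki R., \textit{Dynamical description of quantum computing: generic nonlocality of quantum noise}, Phys. Rev. A \textbf{65} (2002), 062101.

\item Belavkin V.P., \textit{A quantum nonadapted It\^o formula and stochastic analysis in Fock scale}, J. Funct. Anal. \textbf{102} (1991), 414--447.

\item Novais E., Mucciolo E.R., Baranger H.U., \textit{Resilient quantum computation in correlated environments: a quantum phase transition perspective}, Phys. Rev. Lett. \textbf{98} (2007), 040501.

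\item Hutter A., Loss D., \textit{Breakdown of surface code error correction due to coupling to a bosonic bath}, Phys. Rev. A \textbf{89} (2014), 042334.

\item Spencer D.J., Jain S.P., Tanggara A., Sun Z., Haug T., Khu D., Bharti K., \textit{Quantum error correction and fault tolerance: a comprehensive tutorial}, arXiv:2605.29137.

\item Kalai G., \textit{The fully depolarizing noise conjecture for entangled physical states: a twenty-year perspective}, arXiv:2609.33508.

\item Rosen L., \textit{The $(\phi^{2n})_2$ quantum field theory: higher order estimates}, Comm. Pure Appl. Math. \textbf{24} (1971), 417--457.

\item Maassen H., \textit{Return to thermal equilibrium by the solution of a quantum Langevin equation}, J. Stat. Phys. \textbf{34} (1984), 239--262.

\item Lanford O.E., Lebowitz J.L., Lieb E.H., \textit{Time evolution of infinite anharmonic systems}, J. Stat. Phys. \textbf{16} (1977), 453--461.

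\item Faupin J., Lemm M., Sigal I.M., \textit{Maximal speed for macroscopic particle transport in the Bose--Hubbard model}, Phys. Rev. Lett. \textbf{128} (2022), 150602.

\item Chebotarev A.M., Fagnola F., \textit{Sufficient conditions for conservativity of minimal quantum dynamical semigroups}, J. Funct. Anal. \textbf{153} (1998), 382--404.

\item Mora C.M., Rebolledo R., \textit{Basic properties of nonlinear stochastic Schr\"odinger equations driven by Brownian motions}, Ann. Appl. Probab. \textbf{18} (2008), 591--619.

\item Gondolf P., M\"obus T., Rouz\'e C., \textit{Energy preserving evolutions over bosonic systems}, Quantum \textbf{8} (2024), 1551.

\item Eilbeck J.C., Lomdahl P.S., Scott A.C., \textit{The discrete self-trapping equation}, Physica D \textbf{16} (1985), 318--338.

\item Hudson R.L., Parthasarathy K.R., \textit{Quantum Ito's formula and stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984), 301--323.

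\item Krylov N.V., Rozovskii B.L., \textit{Stochastic evolution equations}, J. Soviet Math. \textbf{16} (1981), 1233--1277.
\end{enumerate}

\end{document}
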